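\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bc}{\overline{\mathcal{B}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ess}{\mathrm{ess}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Fredholm conditions on Lie manifolds with boundary]{Fredholm conditions
for Boutet de Monvel operators on Lie manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

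\begin{document}
\maketitle

\section*{Abstract}
We determine when the Fredholm property of an elliptic Boutet de Monvel operator
on a Lie manifold with boundary is equivalent to the invertibility of its limit
operators. For operators with uniformly bounded coefficients, of any order and
type, this criterion holds if and only if the interior has Yu's property A.
Without property A it fails already for a Schr\"odinger operator with Neumann
boundary condition. We prove that the isotropy Lie algebras at infinity are
solvable whenever the orbits fibre the open faces. As a consequence, the
amenability assumption in Bohlen's Fredholm theorem follows from its other
assumptions. Finally, we show that the criterion does not extend to all Lie
manifolds, even for smooth coefficients. It fails for the Neumann Laplacian on a
three-dimensional Lie manifold whose groupoid is Hausdorff and transitive on each
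face, and also on a real analytic Lie manifold.

\medskip
\noindent\textbf{Keywords:} Boutet de Monvel's calculus, Lie manifold, limit
operator, property A, amenable groupoid.

\section{Introduction}

In this work we ask on which Lie manifolds with boundary the Fredholm property of
an elliptic boundary value problem is decided by its model operators at infinity.
We work in Boutet de Monvel's calculus, so the answer covers the classical
boundary value problems together with their parametrices.

\subsection{Overview}

Fix a Lie manifold $(X,\V)$ with boundary $Y$ in the sense of \cite{AIN}, with
connected double $(M,2\V)$. Thus $M$ is a compact manifold with corners and
embedded hyperfaces, and $2\V=\Gamma(\A)$ is a Lie algebra of vector fields
tangent to all faces. The anchor $\varrho\colon\A\to TM$ is an isomorphism over
the interior $M_0$. The hypersurface $Y$ is transverse to the faces and to some
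field in $2\V$. We put $X_0=X\cap M_0$ and $Y_0=Y\cap M_0$, and we say that the
points of $\partial M$ are \emph{at infinity}.

Bohlen \cite{B} introduced a Boutet de Monvel calculus $\B_\V$ for these data,
using a Lie groupoid $\G\rightrightarrows M$ that integrates $\A$. His Fredholm
theorem \cite[Theorem 1.3 ii)]{B} concerns elliptic operators of order and type
zero with invertible indicial symbols, and provides a parametrix up to compact
operators. It has four assumptions: the faces of $Y$ correspond bijectively to
those of $M$, the groupoid is Hausdorff, it is amenable, and
$\G_F\cong F\times F\times G$ over each open face $F$.

Our goal is to find out what is really needed. Besides $\B_\V$, whose coefficients
are smooth up to infinity, we consider the larger \emph{uniform calculus} $\B_u$,
whose coefficients are only bounded with all their $\V$-derivatives. Its
\emph{limit operators} act on the geometric limits of $X_0$ at infinity and are
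defined without a groupoid. For $A\in\B_\V$ and Hausdorff $\G$ they are the
operators $A_x$, with $x$ at infinity, that make up the indicial symbols. Call $A$
\emph{elliptic} if its principal symbol and principal boundary symbol are
invertible at each point of $X_0$, respectively $Y_0$. The statement under study
is
\begin{equation}\tag{F}\label{F}
\text{an elliptic $A$ is Fredholm}\iff\text{all its limit operators are invertible.}
\end{equation}

\subsection{Results}

The first result needs no assumption on the Lie structure. We write $C_b^\infty$
for the functions on $X_0$ that are bounded with all covariant derivatives, and
$\Delta\ge0$ for the Laplacian. Property A is recalled in
Definition \ref{Def:A}.

\begin{Thm}\label{Thm:main}
For every Lie manifold with boundary the following are equivalent.

\emph{i)} $X_0$ has property A.

\emph{ii)} \eqref{F} holds for every $A\colon\Hs^s\to\Hs^{s-m}$ in the completed
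uniform calculus $\Bc_u^{m,d}$, for all orders $m\in\mathbb Z$, all types
$d\ge0$ and all $s>\max\{m,d\}-\frac12$.

\emph{iii)} \eqref{F} holds for the Neumann problems
\[
\begin{pmatrix}\Delta+W\\ \partial_\nu\end{pmatrix}\colon
H^2(X_0)\to L^2(X_0)\oplus H^{1/2}(Y_0),\qquad W\in C_b^\infty\text{ real}.
\]
\end{Thm}

From now on $\G\rightrightarrows M$ denotes a Lie groupoid with connected source
fibres that integrates $\A$ and is the pair groupoid over $M_0$. Such a groupoid
exists \cite{D}, but it need not be Hausdorff. We call $\V$ \emph{fibred} if on
each open face at infinity the orbits are the fibres of a submersion. We call it
\emph{transitive} if each open face is an orbit. The $b$, edge, scattering and
fibred cusp structures are fibred.

\begin{Thm}\label{Thm:amenable}
\emph{i)} If $\G$ is amenable, then $X_0$ has property A.

\emph{ii)} If $\V$ is fibred, then all isotropy Lie algebras are solvable, and
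$\G$ is amenable under either of the following conditions.
\begin{itemize}
\item[(a)] Every isotropy group has an amenable group of components. This holds
if $\G_F\cong F\times F\times G$ as Lie groupoids for all open faces $F$. It also
holds if all orbits at infinity have amenable fundamental group.
\item[(b)] $\G$ is Hausdorff and $\det\varrho$ vanishes nowhere to infinite
order. The latter holds, for instance, if the Lie structure is real analytic.
\end{itemize}
\end{Thm}

So the theorem of \cite{B} holds for all amenable Hausdorff groupoids, whatever
their orbits and faces. Moreover, its amenability assumption is a consequence of
its assumption $\G_F\cong F\times F\times G$.

For a transitive structure, $\G_F$ is in general only \emph{locally} of the form
$F\times F\times G$, and $G$ may be disconnected. Here amenability is the exact
condition.

\begin{Thm}\label{Thm:transitive}
Let $\V$ be transitive and $\G$ Hausdorff.

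\emph{i)} $X_0$ has property A if and only if $\G$ is amenable.

\emph{ii)} If some open hyperface has non-amenable isotropy, then \eqref{F} fails
for an operator $\lambda I-R\in\B_\V^{0,0}$ with $R$ residual. In particular, if
$M$ has no faces of codimension $\ge2$, then \eqref{F} holds on $\B_\V$ if and
only if $\G$ is amenable.
\end{Thm}

One would like to have \eqref{F} for smooth coefficients on every Lie manifold
with boundary. This is false.

\begin{Thm}\label{Thm:examples}
There are Lie manifolds with boundary of each of the following kinds on which the
Neumann problem for $\Delta$ has invertible limit operators and is not Fredholm.

\emph{i)} $\dim X=3$, the faces of $Y$ correspond bijectively to those of $M$,
the structure is transitive, and $\G$ is Hausdorff.

\emph{ii)} $\dim X=6$ and the Lie structure is real analytic.
\end{Thm}

For pseudodifferential operators, Carvalho, Nistor and Qiao \cite{CNQ} prove
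\eqref{F} on Hausdorff stratified submersion groupoids with amenable isotropy;
see also \cite{AZ,C}. When the strata are the open faces of a Lie manifold and the
source fibres are connected, Theorem \ref{Thm:amenable} shows that their
amenability assumption is automatic. The problem of deciding which Lie structures
have Hausdorff amenable groupoids is pointed out by Bohlen and Schulz \cite{BS}.

The closest precedent for Theorem \ref{Thm:main} is due to \v Spakula and Willett
\cite{SW}. They show that the limit operator criterion for band-dominated
operators on a discrete metric space is equivalent to property A; see also
Georgescu \cite{Ge}. Our proof of i)$\Rightarrow$ii) follows their strategy and
that of Lindner and Seidel \cite{LS}. Their converse uses ghost operators
\cite{RW}, whereas ours produces a differential boundary value problem. Breuer,
Denisov and Eliaz \cite{BDE} gave a graph whose adjacency operator violates the
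criterion. These works do not address whether a failure can occur on a Lie
manifold.

One question is left open. For the smooth calculus $\B_\V$ alone, we prove that
property A is necessary only in the last case of
Theorem \ref{Thm:transitive} ii). We do not claim this in general.

The paper is organized as follows. Section 2 introduces the uniform calculus and
its limit operators. Sections 3 and 4 prove Theorem \ref{Thm:main}. Section 5
treats integrating groupoids, and Section 6 contains the examples.

\section{Boutet de Monvel's calculus}

\subsection{Bounded geometry}

The flow of a field transverse to $Y$ gives a collar with coordinate $t$ and
$\partial_t\in2\V$. Fix a metric $g$ on $\A$ that is a product on the collar and
is invariant under the reflection of $M$. Then $M_0$ is complete, its curvature
is bounded with all derivatives \cite{ALN}, and its injectivity radius is positive
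\cite{Bui}. By reflection, any two points of $X_0$ are joined by a shortest path
inside $X_0$. Up to the end of Section 4 we use only these facts.

Choose a cover of $X_0$ of bounded multiplicity by charts of fixed small radius,
with centres $x_a$. We use normal coordinates in the interior, and normal
coordinates of $Y_0$ together with $t$ at the boundary. Let $(\theta_a)$ be a
subordinate partition of unity with uniformly bounded derivatives, independent of
$t$ near $Y_0$. For smooth bundles $E\to X$ and $J\to Y$ put
\[
\Hs^s=H^s(X_0,E)\oplus H^s(Y_0,J),\qquad \|u\|^2=\sum_a\|\theta_au\|_{H^s}^2 ,
\]
where the local norms are taken in the charts. Other such choices give equivalent
norms \cite{GS}. The bundles may differ in domain and range, and the summands of
$J$ may carry fixed shifts of the Sobolev index. We suppress both from the
notation.

\subsection{The uniform calculus}

We use three facts about classical Boutet de Monvel operators of order $m$ and
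type $d$; see \cite{G,RS}.
\begin{itemize}
\item[(B1)] The operators with kernel supported in a fixed compact set form a
Fr\'echet space. It embeds continuously in $\mathcal L(\Hs^s,\Hs^{s-m})$ for
$s>d-\frac12$. Bounded families of coordinate changes preserve its bounded sets.
Bounded sets are relatively compact, by the Arzel\`a--Ascoli theorem applied to
the homogeneous components and the remainders.
\item[(B2)] The commutator with a smooth function has order $m-1$ and type $d$.
\item[(B3)] An elliptic operator has a properly supported parametrix of order $-m$
and type $(d-m)_+$. The left and right remainders are regularizing, of types
$\max\{m,d\}$ and $(d-m)_+$.
\end{itemize}

\begin{Def}
The space $\B_u^{m,d}$ consists of the classical operators $A$ on $X_0$ of order
$m$ and type $d$ with two properties.

\emph{i)} $A$ has finite propagation: $\theta_aA\theta_b=0$ once $d(x_a,x_b)$ is
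large.

\emph{ii)} The operators $\theta_aA\theta_b$, written in the charts, form a bounded
set. If the two supports are close, we use one enlarged chart for both. Otherwise
the operator is regularizing, and we ask for uniform $C^\infty$ bounds on its
kernels.

Given $s$, we put $\Bc_u^{m,d}=\B_u^{m,d}+\Bc_u^{-\infty,d}$, where the second
summand is the closure of $\bigcap_k\B_u^{k,d}$ in
$\mathcal L(\Hs^s,\Hs^{s-m})$. Ellipticity refers to the first summand.
\end{Def}

By (B1) and finite propagation these operators are bounded. By (B2) and Rellich's
lemma, $[A,\chi]$ is compact for $A\in\Bc_u^{m,d}$ and $\chi\in C_c^\infty(X_0)$.
For $R\in\Bc_u^{-\infty,d}$ both $\chi R$ and $R\chi$ are compact. We write $A^t$
for the transpose, acting between the dual spaces.

\subsection{Limit operators}

\begin{Def}
A \emph{limit} of $X_0$ consists of a complete connected Riemannian manifold
$\hat Z$, a nonempty closed domain $Z\subset\hat Z$ with smooth, possibly empty
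boundary, an exhaustion of $\hat Z$ by open sets $U_j$, and open embeddings
$\Phi_j\colon U_j\to M_0$. We require that
\[
\Phi_j^{-1}(X_0)=Z\cap U_j,\qquad
\Phi_j^*g\to g_{\hat Z}\ \text{in } C^\infty_{loc},\qquad
\Phi_j(z)\to\infty\quad(z\in Z).
\]
The pulled back bundles are identified with bundles on $Z$ in such a way that
their metrics and connections converge. A bounded operator
$A_Z\colon\Hs^s(Z)\to\Hs^{s-m}(Z)$ is a \emph{limit operator} of $A$ if
\[
\|\chi'(\Phi_j^*A\Phi_{j*}-A_Z)\chi\|\to0
\qquad\text{for all }\chi,\chi'\in C_c^\infty(Z).
\]
\end{Def}

Every limit satisfies the same geometric bounds as $X_0$ and has a product collar.

\begin{Lem}\label{Lem:limit}
Let $A\in\Bc_u^{m,d}$.

\emph{i)} Every sequence $x_j\to\infty$ in $X_0$ has a subsequence along which
there is a limit operator with $d(x_j,\Phi_j(z))$ bounded.

\emph{ii)} There is a constant $C$ such that for every limit operator, every
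compact $K\subset Z$ and all large $j$ we have
\begin{gather*}
C^{-1}\|u\|\le\|\Phi_{j*}u\|\le C\|u\|,\\
C^{-1}\|A_Zu\|-o(1)\|u\|\le\|A\Phi_{j*}u\|\le C\|A_Zu\|+o(1)\|u\|,
\end{gather*}
uniformly for $u$ supported in $K$. The same holds for $A^t$ and $A_Z^t$.
\end{Lem}

\begin{proof}
Extend $t$ to a smooth function on $M$ with $X=\{t\ge0\}$ and no zeros off $Y$. By
the Cheeger--Gromov compactness theorem \cite{H}, a subsequence of the pointed
manifolds $(M_0,x_j)$ converges smoothly to some $(\hat Z,z)$, by embeddings
$\Phi_j$. By Arzel\`a--Ascoli we may assume that the bundles converge and that
$t\circ\Phi_j\to t_\infty$ in $C^\infty_{loc}$. Near its zero set,
$|dt_\infty|=1$. Precompose $\Phi_j$ with a map that slides along the gradient
lines of $t_\infty$ and tends to the identity. By the implicit function theorem,
after shrinking $U_j$, we can arrange in this way that $t\circ\Phi_j$ and
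$t_\infty$ have the same zero set. Put $Z=\{t_\infty\ge0\}$.

On a fixed compact set and for large $j$, the maps $\Phi_j$ and their inverses
satisfy $C^\infty$ bounds in the uniform charts that do not depend on the compact
set. This gives the first estimate in ii).

If $A\in\B_u^{m,d}$, the operators $\chi'\Phi_j^*A\Phi_{j*}\chi$ form a bounded set
in the space of (B1). A diagonal argument gives a limit operator, of finite
propagation and with $\|A_Z\|\le C\|A\|$. The second estimate follows, since all
sections in it are supported in a fixed compact set. Transposing the norm
convergence gives the estimates for $A^t$.

A general $A$ is a norm limit of operators $A_n\in\B_u^{m,d}$. Pass to a
subsequence along which all $A_n$ have limit operators. These form a Cauchy
sequence, and the assertions pass to the limit.
\end{proof}

\section{Fredholm conditions}

Throughout this section $A\in\Bc_u^{m,d}$ and $s>\max\{m,d\}-\frac12$. One half of
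\eqref{F} always holds.

\begin{Prop}\label{Prop:necessary}
If $A$ is Fredholm, then all its limit operators are invertible.
\end{Prop}

\begin{proof}
There is a compact operator $P$ with $\|v\|\le C\|Av\|+\|Pv\|$ for all $v$. For
compactly supported $u$ on $Z$, the sequence $v_j=\Phi_{j*}u$ tends weakly to zero.
Lemma \ref{Lem:limit} therefore gives $\|u\|\le C'\|A_Zu\|$, and such $u$ are
dense. In the same way $A_Z^t$ is bounded below.
\end{proof}

\subsection{Localization}

We use Yu's property A \cite{Yu} in the following standard form.

\begin{Def}\label{Def:A}
$X_0$ has \emph{property A} if for all $R,\epsilon>0$ there is a map $\xi$ from
$X_0$ to the unit sphere of a real space $\ell^2(I)$ with two properties. We have
$|\xi_x-\xi_y|\le\epsilon$ whenever $d(x,y)\le R$, and the sets
$\{x:\xi_x(i)\ne0\}$, $i\in I$, have uniformly bounded diameter.
\end{Def}

It suffices to define $\xi$ on a net, and to have $|\xi_x|$ close to $1$.

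\begin{Lem}\label{Lem:local}
Assume property A. There is a constant $C_1\ge2$, and for each $\delta>0$ a number
$L(\delta)$, with the following property. If $u\neq0$ and
$\|Au\|\le\delta\|u\|$, then there is $\varphi\in C_c^\infty(X_0)$ such that
$v=\varphi u\ne0$ satisfies
\[
\diam\supp v\le L(\delta),\qquad \|Av\|\le C_1\delta\|v\|.
\]
The same holds for $A^t$.
\end{Lem}

\begin{proof}
Take $\xi$ as in Definition \ref{Def:A}, with $R$ large and $\epsilon$ small. Put
$\eta=\sum_a\theta_a\xi_{x_a}$ and $\varphi=(\varphi_i)=\eta/|\eta|$. Near $x_b$ we
have $\eta-\xi_{x_b}=\sum_a\theta_a(\xi_{x_a}-\xi_{x_b})$. Hence
$\varphi\colon X_0\to\ell^2(I)$ is smooth, $|\varphi|=1$, and each of its
derivatives of positive order is $O(\epsilon)$. The supports of the $\varphi_i$
have bounded diameter.

Consider the maps
\[
\mu u=(\varphi_iu)_i,\qquad \mu'(u_i)_i=\sum_i\varphi_iu_i
\]
between $\Hs^s$ and $\Hs^s\otimes\ell^2(I)$, and likewise for $s-m$. Their norms
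are at most a constant $C_0\geq1$ independent of $R$ and $\epsilon$, and
$\mu'\mu=1$. We claim that for suitable $R$ and $\epsilon$
\begin{equation}\label{comm}
\|(A\otimes1)\mu-\mu A\|\le\delta,\qquad \|A\mu'-\mu'(A\otimes1)\|\le\delta .
\end{equation}
By approximation we may assume $A\in\B_u^{m,d}$. In the contribution of
$\theta_aA\theta_b$ to either commutator we may replace $\varphi$ by
$\varphi-\varphi(x_a)$. On the relevant supports this function is $O(\epsilon)$ in
every fixed $C^N$ norm. Each index $a$ interacts with boundedly many $b$, and
conversely. So both commutators are $O(\epsilon)$, which proves the claim.

Now
\[
\|(A\otimes1)\mu u\|\le(C_0+1)\delta\|u\|\le C_0(C_0+1)\delta\|\mu u\|,
\]
and some nonzero component $\varphi_iu$ satisfies the same inequality. For $A^t$
use the transpose of the second estimate in \eqref{comm}.
\end{proof}

\begin{Prop}\label{Prop:below}
Assume property A, and let all limit operators of $A$ be invertible. Then there is
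a compact set such that $A$ and $A^t$ are bounded below on the elements supported
outside it.
\end{Prop}

\begin{proof}
Suppose this fails for $A$, and put $\delta_k=C_1^{-k}$. There are $u_j\ne0$ with
supports tending to infinity and $\|Au_j\|\le\delta_{j+1}\|u_j\|$. Apply
Lemma \ref{Lem:local} $j$ times. We obtain nonzero
$v_{j,j},v_{j,j-1},\dots,v_{j,1}$, each a multiple of the preceding one, with
\[
\|Av_{j,k}\|\le\delta_k\|v_{j,k}\|,\qquad \diam\supp v_{j,k}\le L(\delta_{k+1}).
\]
Choose $x_j\in\supp v_{j,1}$. Then $x_j\to\infty$, and $v_{j,k}$ is supported
within distance $L(\delta_{k+1})$ of $x_j$ for every $k\le j$.

Let $A_Z$ be a limit operator along a subsequence of $(x_j)$. For fixed $k$, the
sections $\Phi_j^*v_{j,k}$ are supported in a fixed compact subset of $Z$. By
Lemma \ref{Lem:limit},
\[
\inf_{\|u\|=1}\|A_Zu\|\le C^2\delta_k\qquad\text{for every }k .
\]
Thus $A_Z$ is not invertible, a contradiction. The argument for $A^t$ is the same.
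\end{proof}

\subsection{Parametrix}

\begin{proof}[Proof of Theorem \ref{Thm:main}, i)$\Rightarrow$ii)]
One implication in \eqref{F} is Proposition \ref{Prop:necessary}. For the other,
let $\chi\in C_c^\infty(X_0)$ equal $1$ near the compact set of
Proposition \ref{Prop:below}. Then
\[
\|(1-\chi)u\|\le C\|A(1-\chi)u\|\le C'\|Au\|+C\|[A,\chi]u\|,
\]
and $[A,\chi]$ is compact. Let $B$ be the parametrix from (B3) of the summand of
$A$ in $\B_u^{m,d}$. Then $\chi B$ and $B\chi$ are bounded, while $\chi(BA-I)$ and
$(AB-I)\chi$ are compact. Since $\chi u=\chi BAu-\chi(BA-I)u$, we obtain
\[
\|u\|\le C\|Au\|+\|Pu\|
\]
with $P$ compact. Using $(AB-I)\chi$ we obtain the same estimate for $A^t$. Hence
$A$ is Fredholm.
\end{proof}

\begin{Rem}
The parametrix can be chosen in the completed calculus, as in \cite{B}. Let
$A\in\Bc_\V^{0,0}$ be Fredholm. Suppose that $B_0\in\Bc_\V^{0,0}$ is such that
$R=I-AB_0$ and $R'=I-B_0A$ lie in the completed residual class; this is the
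symbolic parametrix of \cite[Theorem 1.3 i)]{B}. The norm closure of
$\B_\V^{0,0}$ is a $C^*$-algebra containing the compact operators, so it contains
a Fredholm inverse $Q$ of $A$. Modulo compact operators,
\[
Q\equiv B_0+QR\equiv B_0+B_0R+R'QR .
\]
Approximating the three factors shows that $R'QR$ lies in the completed residual
class. So the right hand side belongs to $\Bc_\V^{0,0}$.
\end{Rem}

\section{Necessity of property A}

The implication ii)$\Rightarrow$iii) of Theorem \ref{Thm:main} is the case
$m=d=s=2$. To prove iii)$\Rightarrow$i), we assume in this section that $X_0$ does
not have property A, and we construct a potential for which \eqref{F} fails.

\subsection{Expanding measures}

Let $D$ be a maximal $1$-separated subset of $X_0$. For $E\subset D$ put
$\partial_RE=\{a\in D\setminus E:d(a,E)\le R\}$. The next lemma is a version of the
equivalence between property A and uniform local amenability \cite{BNSWW,E}. We
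include a proof because we need measures supported near infinity.

\begin{Lem}\label{Lem:measure}
There are $R\ge3$ and $\epsilon>0$ such that for every $L$ and every finite
$K\subset D$ there is a finitely supported probability measure $\mu$ on
$D\setminus K$ with
\begin{equation}\label{expand}
\mu(\partial_RE)\ge\epsilon\,\mu(E)
\qquad\text{for all }E\subset D\text{ with }\diam E\le L .
\end{equation}
\end{Lem}

\begin{proof}
Suppose not. Fix $R\ge3$ and $\epsilon>0$, and take $L$ and $K$ for which no such
measure exists. Let $\mu$ be any finitely supported probability measure on $D$.
Its restriction to $D\setminus K$, if nonzero, violates \eqref{expand} for some
$E$, which we may take inside its support. Keep $E$, discard $\partial_RE$, and
repeat with the remaining measure. The kept sets are more than $R$ apart. Together
with $K$ they form a set $\Omega$ with $\mu(\Omega)\ge1-\epsilon$.

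An $R$-component of $\Omega$ is a maximal subset connected by steps of length at
most $R$. All $R$-components have diameter at most $L'=\diam K+2R+2L$, a bound
independent of $\mu$. The subsets of $D$ with this last property form a compact
subspace of $\{0,1\}^D$. Apply the minimax theorem on finite subsets of $D$ and
take a weak limit. This gives a probability measure $P$ on that space with
$P(a\in\Omega)\ge1-\epsilon$ for every $a\in D$. Put
\[
\xi_a(E)=P(E\text{ is the $R$-component of $\Omega$ containing }a)^{1/2}.
\]
Then $1-\epsilon\le|\xi_a|^2\le1$, and $\xi_a(E)\ne0$ implies $a\in E$ and
$\diam E\le L'$. If $d(a,b)\le R$, then $a$ and $b$ lie in the same component
whenever both lie in $\Omega$. Hence
\[
|\xi_a-\xi_b|^2\le\sum_E|\xi_a(E)^2-\xi_b(E)^2|\le2\epsilon .
\]
As $R$ and $\epsilon$ were arbitrary, $X_0$ has property A, a contradiction.
\end{proof}

Fix these $R$ and $\epsilon$. Balls in $X_0$ grow at most exponentially, so there
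is $\kappa$ with $\sup_x\sum_{a\in D}e^{-(\kappa-1)d(x,a)}<\infty$. For a finitely
supported measure $\mu$ on $D$ put
\[
w_\mu(x)=\sum_{y\in D}\mu(y)e^{-\kappa d(x,y)} .
\]

\begin{Lem}\label{Lem:Poincare}
There is a constant $C$, independent of $\mu$, $L$ and $f$, such that
\[
\int_{X_0}f\,w_\mu\le C\int_{X_0}|df|\,w_\mu
\]
for every compactly supported Lipschitz function $f\ge0$ that satisfies one of the
following conditions.

\emph{i)} $f$ vanishes within distance $1$ of $\supp\mu$.

\emph{ii)} $\mu$ satisfies \eqref{expand} and $\diam\supp f\le L-2$.
\end{Lem}

\begin{proof}
For $a\in D$ let $\bar f(a)$ be the mean of $f$ on the unit ball of $X_0$ about
$a$, and let $e(a)=\int_{B(a,R+2)}|df|$. The local Poincar\'e inequality on $M_0$,
applied to the even extension of $f$, gives
\begin{equation}\label{locP}
|\bar f(a)-\bar f(b)|\le Ce(a)\qquad\text{if }d(a,b)\le R .
\end{equation}
Let $y,a\in D$. Following a shortest path, join them by a chain in $D$ with steps
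of length at most $3$ and boundedly many repetitions. Its points $b$ satisfy
$d(y,b)+d(b,a)\le d(y,a)+2$. Summing \eqref{locP} along these chains, we find
\begin{align*}
\sum_ae^{-\kappa d(y,a)}|\bar f(a)-\bar f(y)|
&\le C\sum_be(b)e^{-\kappa d(y,b)}\sum_ae^{-\kappa d(b,a)}\\
&\le C\int|df|\,e^{-\kappa d(\cdot,y)} .
\end{align*}
The unit balls about $D$ cover $X_0$. Integrating over $y$ with respect to $\mu$
therefore gives
\begin{equation}\label{step}
\int fw_\mu\le C\sum_y\mu(y)\bar f(y)+C\int|df|\,w_\mu .
\end{equation}
In case i) the sum vanishes. In case ii) apply \eqref{expand} to the sets
$\{\bar f>\tau\}$ and integrate over $\tau>0$. By \eqref{locP},
\begin{align*}
\epsilon\sum_y\mu(y)\bar f(y)
&\le\sum_y\mu(y)\max_{d(b,y)\le R}\bigl(\bar f(b)-\bar f(y)\bigr)\\
&\le C\sum_y\mu(y)e(y)\le C\int|df|\,w_\mu .
\end{align*}
Inserting this in \eqref{step} completes the proof.
\end{proof}

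\subsection{The potential}

We recall a standard fact, obtained by reflection in the boundary. On $X_0$ and on
its limits, $\Delta+W$ is self-adjoint on $\{u\in H^2:\partial_\nu u=0\}$, and
$\partial_\nu$ maps $H^2$ onto $H^{1/2}$. So the Neumann problem is invertible,
respectively Fredholm, exactly when $0$ lies outside the spectrum, respectively the
essential spectrum, of this realization.

\begin{proof}[Proof of Theorem \ref{Thm:main}, iii)$\Rightarrow$i)]
By Lemma \ref{Lem:measure}, choose inductively probability measures $\mu_j$ that
satisfy \eqref{expand} with $L=j$ and whose supports $D_j$ satisfy
$d(D_i,D_j)\ge3(i+j)$ for $i\ne j$. The function $w=\sum_jw_{\mu_j}$ is positive
and bounded, and $\log w$ is Lipschitz. Define $h$ and $W$ by
\[
e^{2h}=\sum_a\theta_a\,w(x_a),\qquad W=-e^{-h}\Delta e^h .
\]
Then $e^{2h}$ is comparable to $w$, all derivatives of $h$ of positive order are
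bounded, and $\partial_\nu h=0$. Hence $W\in C_b^\infty$, and for compactly
supported $u=e^hf$ the quadratic form of $\Delta+W$ is
\[
q(u)=\int|du|^2+W|u|^2=\int|df|^2e^{2h}\ge0 .
\]

\emph{The limit operators are invertible.} Fix $L$. Let $f$ have support of
diameter at most $L$, far from the finite set $\bigcup_{j<L+2}D_j$. Apply
Lemma \ref{Lem:Poincare} to $|f|^2$, using i) for $j<L+2$ and ii) for the other
$j$. Summation over $j$ and the Cauchy--Schwarz inequality give
\[
\int|f|^2w\le C\int|df|^2w .
\]
Thus $q(u)\ge c\|u\|^2$, with $c>0$ independent of $L$.

Every limit operator is a Neumann problem for some $\Delta+W_Z$. For
$u\in C_c^\infty(Z)$, the supports of $\Phi_{j*}u$ have bounded diameter and tend
to infinity. So the inequality passes to the limit, and $\Delta+W_Z\ge c$.

\emph{The problem is not Fredholm.} Let $f_j$ be the Lipschitz function of
$d(\cdot,D_j)$ that equals $1$ on $[0,j]$, vanishes on $[j+1,\infty)$, and is
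linear in between. The $f_j$ have disjoint supports, and $\int f_j^2w\ge c'>0$.
The support of $df_j$ has distance at least $j$ from $D_j$, and at least $i+j$ from
$D_i$ for $i\neq j$. By the choice of $\kappa$,
\[
\int|df_j|^2w\le Ce^{-j}+C\sum_{i\ne j}e^{-i-j}\to0 .
\]
The min-max principle gives $0\in\sigma_\ess(\Delta+W)$.
\end{proof}

\section{Integrating groupoids}

In this section $s$ and $r$ are the source and range maps. We write
$\G_x=s^{-1}(x)$, $\G_x^+=\G_x\cap r^{-1}(X)$ and $G_x=\G_x\cap r^{-1}(x)$. The
metric of $\A$ induces a metric on each $\G_x$, and $\G_x\cong M_0$ for $x\in M_0$.
Since the source fibres are connected, a subset of $\G$ lies in a compact set
exactly when its fibrewise distance from the units is bounded.

\subsection{Indicial symbols}

Let $\G$ be Hausdorff. Following \cite{B}, $\B_\V^{m,d}$ denotes the operators
induced on $X_0$ by smooth equivariant families $(A_x)$ of classical Boutet de
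Monvel operators on the $\G_x^+$, with compact reduced support. By compactness,
$\B_\V^{m,d}\subset\B_u^{m,d}$. The completion in \cite{B} is contained in ours.
The indicial symbol at a face $F$ is the family $(A_x)_{x\in F}$.

\begin{Prop}\label{Prop:indicial}
Let $\G$ be Hausdorff. Up to isometries, the limit operators of
$A\in\Bc_\V^{m,d}$ are the operators $A_x$ with $x\in X\cap\partial M$.
\end{Prop}

\begin{proof}
Let $x_j\in X_0$ converge to $x\in\partial M$. Both $s$ and its restriction to
$r^{-1}(Y)$ are submersions, and $\G$ is Hausdorff. Hence $s$ can be trivialized
near any compact subset of $\G_x$, compatibly with $r^{-1}(Y)$. This gives
embeddings $\Phi_j$ of an exhaustion of $\G_x$ into $\G_{x_j}\cong M_0$. The metric
and the family depend smoothly on the base point, so $A_x$ is a limit operator.

Now take any limit $(Z,\Psi_j)$ and $z\in Z$. After passing to a subsequence,
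$x_j=\Psi_j(z)$ converges to some $x\in\partial M$. A subsequence of
$\Phi_j^{-1}\Psi_j$ then converges smoothly to an isometry $Z\to\G_x^+$, which
intertwines the limit operators. The assertion extends to the completion by
continuity.
\end{proof}

\subsection{Amenability}

We use amenability in the sense of \cite[Section 2]{Re}, which allows non-Hausdorff
groupoids. It means that for every compact $K\subset\G$ and every $\epsilon>0$
there is $f\ge0$ in Connes' space $\mathcal C_c(\G)$ with
\begin{equation}\label{Reiter}
\Bigl|\int_{\G_{s(\gamma)}}f-1\Bigr|<\epsilon,\qquad
\int_{\G_{r(\gamma)}}|f(\eta\gamma)-f(\eta)|\,d\eta<\epsilon
\qquad(\gamma\in K).
\end{equation}
The main theorem of \cite{Re} states that it suffices to have a sequence of Borel
functions for which these quantities tend to zero pointwise. In particular, $\G$ is
amenable if its restrictions to the finitely many open faces are.

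\begin{proof}[Proof of Theorem \ref{Thm:amenable} i)]
Let $K$ contain all arrows of length at most $R$, and take $f$ as in
\eqref{Reiter}. Over $M_0$ it is a kernel $f(y,x)$ of finite propagation. Put
\[
\xi_x(a)=\Bigl(\int_{E_a}f(y,x)\,dy\Bigr)^{1/2},
\]
where $(E_a)$ is a Borel partition of $M_0$ into sets of diameter at most $1$. Then
$|\xi_x|^2$ is within $\epsilon$ of $1$, and $|\xi_x-\xi_{x'}|^2<\epsilon$ for
$d(x,x')\le R$. The support condition holds because $f$ has finite propagation.
\end{proof}

\begin{Lem}\label{Lem:glue}
If $\V$ is fibred and all isotropy groups are amenable, then $\G$ is amenable.
\end{Lem}

\begin{proof}
Let $F$ be an open face and $\pi\colon F\to B$ the submersion onto its orbit space.
Fix a compact $K\subset\G_F$ and $\epsilon>0$. For $b\in B$, the groupoid over
$\pi^{-1}(b)$ is equivalent to an isotropy group, hence amenable. Choose a function
$f_b$ that satisfies \eqref{Reiter} over $\pi^{-1}(b)$, and extend it to a
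nonnegative element of $\mathcal C_c(\G_F)$.

The first expression in \eqref{Reiter} is continuous in $\gamma$. The second is
upper semicontinuous, also in the non-Hausdorff case \cite[Lemma 1.4]{KS}. So
\eqref{Reiter} persists for the arrows of $K$ over a neighbourhood of $b$. Combine
finitely many $f_b$ by a partition of unity on $B$. Functions pulled back from $B$
are invariant, so the result satisfies \eqref{Reiter} on $K$. Thus each $\G_F$ is
amenable, and so is $\G$.
\end{proof}

\subsection{Isotropy}

Let $\V$ be fibred, and let $x$ lie in an open face $F$ of codimension $k\ge1$.
Choose coordinates $(z,y,\rho)$ centred at $x$ such that $\rho_1,\dots,\rho_k$
define the hyperfaces through $x$ and the orbits in $F$ are the level sets of $y$.
The next argument is an infinitesimal relative of Thurston's stability theorem
\cite{T}.

\begin{Prop}\label{Prop:solvable}
The isotropy Lie algebra $\g_x=\ker\varrho_x$ is solvable.
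\end{Prop}

\begin{proof}
Near $x$, the kernel of $dz\circ\varrho$ is a subbundle of $\A$ with fibre $\g_x$
at $x$. Its sections are closed under brackets. Choose a frame, of length $l$, and
let $V_\alpha$ be the section with constant coefficients $\alpha\in\Rr^l$. As a
vector field,
\[
V_\alpha=\sum_ia_i^\alpha\,\rho_i\partial_{\rho_i}+\sum_jb_j^\alpha\,\partial_{y_j},
\]
with smooth coefficients and with $b^\alpha=0$ on $\{\rho=0\}$.

Consider the interior point $p_\epsilon=(0,0,\epsilon,\dots,\epsilon)$. Give a
tangent vector at $p_\epsilon$ with components $(a,b)$ the norm
\[
\|(a,b)\|_\epsilon^2=|a|^2+\epsilon^{-1}|b|^2 .
\]
Let $\alpha,\beta$ be unit vectors. At $p_\epsilon$ the derivatives
$\rho_i\partial_{\rho_i}a^\beta$, $\rho_i\partial_{\rho_i}b^\beta$ and
$\partial_yb^\beta$ are $O(\epsilon)$, and $\partial_ya^\beta$ is $O(1)$. Hence
\[
|V_\alpha a^\beta|+\epsilon^{-1/2}|V_\alpha b^\beta|
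\le C\epsilon^{1/2}\|V_\alpha\|_\epsilon .
\]
The fields $\rho_i\partial_{\rho_i}$ and $\partial_{y_j}$ commute, so
\begin{equation}\label{bracket}
\|[V_\alpha,V_\beta]\|_\epsilon
\le C\epsilon^{1/2}\bigl(\|V_\alpha\|_\epsilon+\|V_\beta\|_\epsilon\bigr).
\end{equation}

The anchor is injective at $p_\epsilon$, so $\alpha\mapsto\|V_\alpha\|_\epsilon$ is
a Euclidean norm on $\Rr^l$. Choose a basis $\alpha_1,\dots,\alpha_l$ that is
orthonormal for the standard norm and orthogonal for this one. Order it so that the
numbers $n_i=\|V_{\alpha_i}\|_\epsilon>0$ are nonincreasing. At $p_\epsilon$ write
\[
[V_{\alpha_i},V_{\alpha_j}]=\sum_hc_{ij}^h(\epsilon)V_{\alpha_h}.
\]
By \eqref{bracket}, $|c_{ij}^h(\epsilon)|\,n_h\le2C\epsilon^{1/2}n_{\min(i,j)}$.
Therefore $c_{ij}^h(\epsilon)\to0$ whenever $h\le\min(i,j)$.

Along a sequence $\epsilon\to0$ the bases converge to a basis of $\g_x$, and the
$c_{ij}^h$ converge to its structure constants. Let $\g_i$ be the span of the limit
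vectors with index at least $i$. Then $[\g_i,\g_i]\subset\g_{i+1}$ for all $i$, so
$\g_x$ is solvable.
\end{proof}

\begin{Prop}\label{Prop:nonflat}
If $\G$ is Hausdorff and $\det\varrho$ vanishes to finite order $N$ at $x$, then
$G_x$ is solvable.
\end{Prop}

\begin{proof}
Let $P$ be the group of germs at $x$ of local bisections $\sigma$ with
$\sigma(x)\in G_x$. Evaluation at $x$ maps $P$ onto $G_x$. Each $\sigma$ induces a
germ of diffeomorphism $\phi=r\circ\sigma$ fixing $x$. Let $P_n$ be the subgroup on
which $\phi-\id$ vanishes to order $n+1$ at $x$. Then $[P_1,P_n]\subset P_{n+1}$.

We claim that $\sigma(x)$ is the unit for $\sigma\in P_N$. In coordinates centred
at $x$, choose a vector $v$ pointing into the interior at which the leading Taylor
term of $\det\varrho$ is nonzero. Then $|\det\varrho|\ge c\tau^N$ on the segment
from $\tau v$ to $\phi(\tau v)$, whose Euclidean length is $O(\tau^{N+1})$. By
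Cramer's rule its $g$-length is $O(\tau)$. So the arrow
$\sigma(\tau v)=(\phi(\tau v),\tau v)$ converges to the unit at $x$ as $\tau\to0$.
It also converges to $\sigma(x)$, and $\G$ is Hausdorff. This proves the claim.
Hence the image of $P_1$ in $G_x$ is nilpotent.

The group $G_x$ acts linearly on $T_xM/\varrho(\A_x)$ through $d\phi_x$. We may
change $d\sigma_x$ by any linear map into $\ker ds$. This changes $d\phi_x$ by any
linear map into $\varrho(\A_x)$. So the kernel of the linear action lies in the
image of $P_1$. Finally, $\phi$ preserves each orbit and each hyperface. Thus the
linear action has the triangular form
\[
(y,\rho)\mapsto(y+\Lambda\rho,\ a_1\rho_1,\dots,a_k\rho_k),
\]
and its image is solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:amenable} ii)]
By Proposition \ref{Prop:solvable}, the identity component of $G_x$ is solvable.
So $G_x$ is amenable under (a). Under (b) it is solvable by
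Proposition \ref{Prop:nonflat}. In both cases Lemma \ref{Lem:glue} applies.

It remains to check the two instances of (a). The connected manifold $\G_x$ is a
principal $G_x$-bundle over the orbit of $x$. Hence $\pi_0(G_x)$ is a quotient of
the fundamental group of the orbit. If $\G_F\cong F\times F\times G$, then
$\G_x\cong F\times G$, so $G$ is connected.
\end{proof}

\subsection{Transitive structures}

\begin{proof}[Proof of Theorem \ref{Thm:transitive}]
An amenable $\G$ gives property A, and hence \eqref{F}, by
Theorems \ref{Thm:amenable} and \ref{Thm:main}. Suppose that $\G$ is not amenable.
By Lemma \ref{Lem:glue}, some $G=G_x$ is not amenable, where $x$ lies in an open
face $F$ of codimension $k\ge1$. We construct an operator $\lambda I-R$ that
violates \eqref{F}, with $R$ residual in $\B_u$, and in $\B_\V$ if $k=1$. This
proves both assertions.

In a Hausdorff $\G$, local bisections are determined by their action on the dense
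set $M_0$. So $\G$ is the holonomy groupoid of \cite{D}, and it is invariant under
the reflection of $M$. We may therefore assume $x\in X\setminus Y$.

\emph{The operator.} Let $\Lambda$ be the left regular representation of $G$.
There is a finite set $Q\subset G$ with
\[
q=\Bigl\|\frac1{|Q|}\sum_{g\in Q}\Lambda(g)\Bigr\|<1 .
\]
Otherwise there would be unit vectors almost invariant under any finite set, and
hence an invariant mean on $L^\infty(G)$.

Choose a section $z\mapsto\gamma_z$ of the bundle $\G_x\to F$ over a ball $B$ about
$x$. For $g\in Q$, extend $z\mapsto\gamma_zg\gamma_z^{-1}$ to a local bisection
near $x$ in $M$. The induced diffeomorphism $\phi_g$ is the identity on $F$. Left
translation by the bisection gives an operator $U_g$ on half-densities on each
source fibre, isometric where it is defined. On
$L^2(\G_x\cap r^{-1}(B))=L^2(B)\otimes L^2(G)$ it equals $1\otimes\Lambda(g)$.

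Let $O$ be a small coordinate neighbourhood of $x$, disjoint from $Y$, with
coordinates $(z,\rho)$ and all $\rho_i<\frac12$. Take $\chi\in C_c^\infty(O)$ with
$0\le\chi\le1$ and $\chi=1$ near $x$. Put
\[
T=\frac1{|Q|}\sum_{g\in Q}\chi U_g\chi .
\]
Then $\|T_y\|\le1$ on every fibre. Also $\|T_x\|\le q$, and by equivariance
$\|T_y\|\le q$ for all $y\in F$.

Let $J_\delta$ be the fibrewise Friedrichs mollifier of radius $\delta$. It is
self-adjoint, it has a kernel in $C_c^\infty(\G)$, and
\[
\|J_\delta\|\le1+C\delta,\qquad \|J_\delta u-u\|\le C\delta\|u\|_{H^1}.
\]
Choose $\beta\in C_c^\infty(0,\infty)$ with $0\le\beta\le1$ and $\beta=1$ on
$[\frac12,2]$. Put
\[
\eta=\chi\prod_{i,l=1}^k\beta\Bigl(\frac{\log\rho_i}{\log\rho_l}\Bigr),\qquad
R=\tfrac12\,\eta J_\delta(T+T^*)J_\delta\,\eta .
\]
Since $V\log\rho_i$ is smooth for $V\in\V$, we have $\eta\in C_b^\infty$. So $R$ is
a self-adjoint residual operator in $\B_u$, supported away from $Y$. If $k=1$, then
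$\eta=\chi$ and $R\in\B_\V$.

The function $\eta$ vanishes near every point at infinity outside $F$. By
Proposition \ref{Prop:indicial}, every limit operator of $R$ therefore has norm at
most $(1+C\delta)^2q$.

\emph{The essential spectrum.} Let $\nu=|dz\,d\log\rho|$. Take
$\psi\in C_c^\infty(B)$ supported close to $x$ and $\omega\in C_c^\infty(1,2)$,
both real and of unit $L^2$ norm. The half-densities
\[
u_j=j^{-k/2}\,\psi(z)\prod_i\omega\bigl(-j^{-1}\log\rho_i\bigr)\,\nu^{1/2}
\]
have norm $1$ and tend weakly to zero. For large $j$ we have
$\eta u_j=\chi u_j=u_j$. The $u_j$ are bounded in $H^1$, because each $V\in\V$ has
smooth divergence with respect to both $\nu$ and the Riemannian volume.

In the coordinates $(z,\log\rho)$, the map $\phi_g$ moves $z$ by $O(|\rho|)$ and
$\log\rho$ by $O(1)$. Its Jacobian is $1+O(|\rho|)$. Hence
$\|U_gu_j-u_j\|\to0$, and
\[
\lambda:=\max\sigma_\ess(R)\ge\liminf_j\langle Ru_j,u_j\rangle\ge1-C\delta .
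\]
For small $\delta$ we have $\lambda>(1+C\delta)^2q$. Then $\lambda I-R$ is elliptic
and not Fredholm, while all its limit operators are inverted by a Neumann series.
\end{proof}

\section{Examples}

Let $\Sigma$ be a torus with an open disc removed, with a metric that is a product
near the boundary. Let $\tilde\Sigma$ be its universal cover and $\Gamma$ its
fundamental group, which is free of rank two. The double $\hat S=2\tilde\Sigma$ is
a normal $\Gamma$-cover of the closed surface $2\Sigma$. By Brooks' theorem
\cite{Br}, the Laplacian on a normal cover of a closed manifold is invertible if
the deck group is not amenable. By reflection, the Neumann Laplacian on
$\tilde\Sigma\times\Rr^n$ is therefore invertible for every $n$. This persists
under bi-Lipschitz changes of the metric. We write $I=[0,1]$, with coordinate
$\rho$.

\subsection{A transitive structure}

The following lemma is proved by a standard genericity argument.

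\begin{Lem}\label{Lem:free}
$\Gamma$ acts faithfully on $I$ by real analytic diffeomorphisms with
$\gamma(\rho)-\rho=O(\rho^3(1-\rho)^3)$.
\end{Lem}

\begin{proof}
Consider the Banach space of real power series $u=\sum c_n\rho^n$ with
$\sum|c_n|2^n<\infty$ that are divisible by $\rho^3(1-\rho)^3$. Let $\mathcal O$ be
the convex open subset on which $1+u'>0$ on $I$. For a nontrivial reduced word $w$
in two letters, the function
\[
(u_1,u_2)\mapsto w(\id+u_1,\id+u_2)(\tfrac12)-\tfrac12
\]
on $\mathcal O\times\mathcal O$ is continuous, and it is analytic on segments.

It is not identically zero. Indeed, give $\Gamma$ a left-invariant order. Place the
final subwords of $w$ in $(0,1)$ in that order, with the empty word at $\frac12$.
The generators act on these points by increasing partial maps. These extend to
diffeomorphisms of $I$ that are the identity near the endpoints. For this pair $w$
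moves $\frac12$, and the same holds for a $C^1$-close pair of polynomials in
$\id+\mathcal O$.

So the zero set is closed and nowhere dense. Baire's theorem gives a pair that
satisfies no relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:examples} i)]
\emph{The Lie structure.} Put
\[
f=e^{-1/\rho-1/(1-\rho)},\qquad v=f\partial_\rho .
\]
For $\gamma\in\Gamma$, the function $1/\gamma(\rho)-1/\rho$ is smooth near $0$ and
vanishes there, and similarly at $1$. Hence $\gamma_*v=c_\gamma v$, where
$c_\gamma$ is smooth, positive, and equal to $1$ at the endpoints. Define
\[
X=(\tilde\Sigma\times I)/\Gamma,\qquad
Y=(\partial\tilde\Sigma\times I)/\Gamma,\qquad
M=(\hat S\times I)/\Gamma .
\]
Let $2\V$ consist of the invariant sections of $T\hat S\oplus\Rr v$. This is a Lie
structure. The two faces at infinity are copies of $2\Sigma$, and each is an orbit.
Each meets the annulus $Y$ in one circle.

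\emph{The groupoid.} If $\gamma\ne1$, then by analyticity $\gamma(\rho)-\rho$
vanishes only to finite order at the endpoints, while $f$ is flat there. Hence
\begin{equation}\label{escape}
\Bigl|\int_\rho^{\gamma(\rho)}\frac{d\rho'}{f(\rho')}\Bigr|\to\infty
\qquad\text{as }\rho\to0\text{ or }\rho\to1 .
\end{equation}
Let $\K\rightrightarrows I$ be the union of the pair groupoid of $(0,1)$ and one
copy of the group $\Rr\times\Gamma$ at each endpoint. For $\gamma\in\Gamma$ define
a chart $\kappa_\gamma\colon I\times\Rr\to\K$ by
\[
\kappa_\gamma(\rho,\tau)=
\begin{cases}(\gamma e^{\tau v}\rho,\ \rho),&0<\rho<1,\\
(\tau,\gamma),&\rho\in\{0,1\}.\end{cases}
\]
Different charts overlap exactly in the pair groupoid, and \eqref{escape} shows
that $\K$ is Hausdorff. The flow of $c_\gamma v$ is a smooth reparametrization of
the flow of $v$, and the reparametrization is trivial at the endpoints. So
multiplication and inversion are smooth.

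The maps $\rho\mapsto\kappa_\gamma(\rho,0)$ form a group of bisections. Thus
$\Gamma\times\Gamma$ acts on $\K$ by left and right translation, and we put
\[
\G=(\hat S\times\hat S\times\K)/(\Gamma\times\Gamma).
\]
The action is free and proper, so $\G$ is a Hausdorff Lie groupoid. It integrates
$2\V$ and is the pair groupoid over $M_0$. At infinity its source fibres are
$\hat S\times\Rr$ and its isotropy groups are $\Rr\times\Gamma$.

By Proposition \ref{Prop:indicial}, the limit operators of the Neumann problem are
Neumann problems on $\tilde\Sigma\times\Rr$, for metrics bi-Lipschitz to the
product. They are invertible.

\emph{The essential spectrum.} Take $\vartheta\in C_c^\infty(\hat S)$ with
$\vartheta\ge0$ and $\sum_\gamma\vartheta(\gamma p)=1$. The function
\[
\rho_0(p,\rho)=\sum_\gamma\vartheta(\gamma p)\,\gamma(\rho)
\]
descends to $M$. Over a compact fundamental domain in $\hat S$ we have
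$\rho_0=\rho+O(\rho^3)$ and $|d\rho_0|_g=O(\rho^3)$. So on the strip
$j\le1/\rho_0\le j+1$ we have $|d(1/\rho_0)|_g=O(1/j)$. On this strip the volume
form is comparable to $j^{-2}e^j\,dp\,d(1/\rho_0)$, uniformly in $j$.

For a fixed nonzero $\omega\in C_c^\infty(0,1)$, the functions $\omega(1/\rho_0-j)$
therefore have Rayleigh quotients $O(j^{-2})$. Their supports are disjoint. Hence
$0$ lies in the essential spectrum of the Neumann Laplacian.
\end{proof}

By Theorem \ref{Thm:transitive} ii), this manifold also carries a counterexample of
order and type zero in $\B_\V$. It shows as well that the finite order assumption
in Theorem \ref{Thm:amenable} (b) cannot be omitted.

\subsection{A real analytic structure}

The second example is a Lie compactification of a warped cone in the sense of Roe
\cite{Roe}, who showed that warped cones can fail property A.

\begin{proof}[Proof of Theorem \ref{Thm:examples} ii)]
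Embed $\Gamma$ in $K=SO(3)$ and let it act by left translation. Put
$f=\rho(1-\rho)$ and
\[
X=\bigl((\tilde\Sigma\times K)/\Gamma\bigr)\times I,
\]
with $Y$ the part over $\partial\Sigma$. Let $\V$ be generated by the horizontal
fields, the fields $fE$ with $E$ left-invariant on $K$, and $f^2\partial_\rho$.
Since
\[
[fE,fE']=f\cdot f[E,E'],\qquad [f^2\partial_\rho,fE]=ff'\cdot fE,
\]
this is a real analytic Lie structure. With a bi-invariant metric $g_K$ and
$d\tau=f^{-2}d\rho$, a compatible metric is
\[
g=g_\Sigma+f^{-2}g_K+d\tau^2 .
\]
At both ends $1/f\sim|\tau|$, and the balls of fixed radius in
$(K\times\Rr,\ f^{-2}g_K+d\tau^2)$ converge to balls in $\Rr^4$.

Each $\gamma\ne1$ acts on $K$ without fixed points. So it moves the points of
$K\times\{\tau\}$ by a distance that tends to infinity with $|\tau|$. Only finitely
many $\gamma$ move a given point of $\tilde\Sigma$ by a bounded amount. Hence every
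limit of $X_0$ is $\tilde\Sigma\times\Rr^4$, and all limit operators of the Neumann
problem are invertible.

On the other hand, $|d\tau|=1$, and the volume density in $\tau$ is comparable to
$|\tau|^3$ at the ends. For a fixed nonzero $\omega\in C_c^\infty(1,2)$, the
functions $\omega(2^{-j}\tau)$ have disjoint supports and Rayleigh quotients
$O(4^{-j})$. So $0$ lies in the essential spectrum.
\end{proof}

\end{document}
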